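\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\def\A{\mathcal{A}}
\def\X{\mathcal{E}}
\def\E{\mathbb{E}}
\def\OPT{\mathrm{OPT}}
\def\Sens{\mathrm{Sens}}
\def\Cov{\mathrm{Cov}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{An approximation scheme for seed design and its application\\ to the optimal sensitivity of spaced seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time approximation scheme for seed design in the Bernoulli model. Given an alignment length $n$, a match probability $p$ and a weight $w$, it finds with high probability a spaced seed whose sensitivity is within an additive $\varepsilon$ of the maximum over all seeds of weight $w$. The scheme also designs families of $n^{o(1)}$ seeds and, under two restrictions on the parameters, subset seeds over nested alphabets. The analysis is then used to determine the maximal sensitivity of a spaced seed up to $o(1)$ as $n\to\infty$, for all $w$ and $p$. Depending on the parameters, the maximum is approached by Golomb rulers, by uniformly random seeds, by periodic seeds built from projective spaces, or by random seeds with a non-uniform density that solves a Gaussian variational problem.
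\end{abstract}

\section{Introduction}

A seed-based search examines a pair of sequence regions only if they agree at the positions prescribed by a seed. The number of these positions, called the {\em weight}, governs the cost of the search. Their arrangement governs its {\em sensitivity}, the probability of detecting a true similarity. Ever since spaced seeds were introduced \cite{BK03,PH02}, a central problem has been {\em seed design}: find the most sensitive seed, or family of seeds, of a given weight. Work on this problem has addressed three questions.

The first is how to evaluate a given seed. Dynamic programming algorithms were given in \cite{KLMT04,BKS05}. Kucherov, No\'e and Roytberg \cite{KNR06} unified them using finite automata and extended them to {\em subset seeds}. These algorithms are exponential in the number of jokers. Exact evaluation is NP-hard even in the Bernoulli model, but it can be approximated by sampling \cite{LMZ06,ML07}.

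The second is how to find a good seed among exponentially many. This is NP-hard when the target alignments are given as a list \cite{PH04,NR08}. In the Bernoulli model, exact optimization is at least as hard as constructing optimal Golomb rulers \cite{MY09}. In practice, one enumerates all seeds up to some span \cite{KNR06}, builds families greedily \cite{PH04}, or applies local search to a measure of the overlaps between shifted seeds \cite{II07,Hahn16}. To our knowledge, no polynomial-time method was known to approach the optimum, even for one spaced seed.

The third is how sensitive the best seed is and what it looks like. For lossy search, the known theorems mainly compare a given seed with the contiguous one \cite{KLMT04,BKS05,LMZ06}. More is known for lossless search with a fixed number of mismatches. There the order of the optimal number of jokers has been determined, and good seeds can be built from periodic patterns \cite{KNR05,FLST07} and difference sets \cite{EM14}.

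In this paper, we answer the second and third questions for the Bernoulli model, up to an additive error that vanishes as the alignment length grows. Our main result (Theorem~\ref{thm:main}) is a randomized approximation scheme for seed design, in which the length, the weight and the match probability are all part of the input. It covers seed families and subset seeds as well.

The main difficulty is to bound the sensitivity of {\em every} seed from above, since an optimal seed could exploit arithmetic structure that no short list of candidates contains. We show that such structure helps only when the seed fills almost the whole alignment, and that projective geometry then gives an asymptotically optimal construction. In all other cases, a seed can be replaced at a negligible loss by a Golomb ruler or by a random seed with a simple density profile.

In the second part, we derive formulas for the optimal sensitivity of spaced seeds (Theorem~\ref{thm:limit}). In a critical range of parameters, the optimum is the value of a variational problem, and we prove that the uniform density never solves it. We also show that every seed whose positions are not equally spaced eventually beats the contiguous seed. This removes the restriction on the span in the corresponding theorem of \cite{LMZ06}.

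\section{General Framework}

\subsection{The design problem}

A target alignment is a word $x_1\ldots x_n$ over an alphabet $\A$, with independent and identically distributed letters. The seed alphabet consists of the {\em joker}, which stands for $\A$, and of $r$ letters that stand for nested subsets $b_1\subset\dots\subset b_r$ of $\A$. A seed $\pi_1\ldots\pi_s$ of {\em span} $s$ {\em hits} at shift $t\in[0..n-s]$ if $x_{t+i}\in\pi_i$ for all $i$. The sensitivity $\Sens(F)$ of a family $F$ is the probability that one of its seeds hits. We allow repeated seeds, and jokers at the ends of a seed. Deleting these jokers cannot decrease the sensitivity.

Spaced seeds are the case $r=1$. The alphabet $\{\texttt{\#},\texttt{@},\texttt{\_}\}$ of \cite{KNR06} has $r=2$. Let $p_a\in(0,1)$ be the probability of $b_a$, and put $h_a=-\ln p_a$. Throughout, $r$ and a constant $C\ge1$ are fixed.

\begin{definition}
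An {\em instance} consists of $n$, the rational probabilities $p_a$, a number of seeds $K$, and a {\em composition} $(w_1,\dots,w_r)$ with sum $w$. Its optimum $\OPT$ is the largest sensitivity of a family of $K$ seeds, of arbitrary spans, each having $w_a$ letters $b_a$ for every $a$. The instance is {\em admissible} if $2\le w\le n$ and, in the case $r\ge2$, also $w\le n/2$ and $h_1\le Ch_r$.
\end{definition}

Thus every instance for spaced seeds is admissible, apart from the trivial case $w=1$. With $h_{r+1}=0$, we put
\[
\eta_a=h_a-h_{a+1},\qquad \bar w_a=w_1+\dots+w_a,\qquad \beta_a=\bar w_a/n,\qquad \beta=w/n,\qquad D=n-w+1,
\]
\[
L=\sum_a h_aw_a=\sum_a\eta_a\bar w_a,\qquad \mu=Kne^{-L},\qquad \sigma^2=n\sum_a\eta_a\beta_a^2 .
\]
A seed hits at a given shift with probability $e^{-L}$, so $\OPT\le\mu$. Since $\sigma^2\ge h_rw^2/n$, we have
\begin{equation}\label{eq:par}
h_1w\le CL,\qquad \sigma^2\le\beta L\le C\sigma^2 .
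\end{equation}

\begin{example}
For spaced seeds with match probability $p=e^{-h}$, we have $\mu=Knp^w$ and $\sigma^2=hw^2/n$. The setting of PatternHunter \cite{PH02} is $n=64$, $w=11$, $p=0.7$, $K=1$. It gives $\mu\approx1.27$ and $\sigma^2\approx0.67$.
\end{example}

Asymptotic notation refers to a sequence of admissible instances with $n\to\infty$ and $K=n^{o(1)}$, unless stated otherwise. We pass to subsequences freely. Note that if $\mu$ is bounded away from $0$, then $L\le(1+o(1))\ln n$.

\subsection{Probability assignment}

We generate mismatches from Poisson variables. Independently for each site $x\in\mathbb Z$ and each $a\in[1..r]$, place at $x$ a Poisson number of {\em marks} of type $a$, with mean $\eta_a$. Declare that the alignment letter at $x$ belongs to $b_j$ if $x$ has no mark of type $a\ge j$. These events are nested and have probabilities $p_j$, so the model is reproduced exactly.

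A {\em shape} is a finitely supported function $u:\mathbb Z\times[1..r]\to[0,1]$. For shapes $u,v$, define
\[
|u|=\sum_{x,a}\eta_a u(x,a),\qquad (u,v)_a=\sum_x u(x,a)v(x,a),\qquad \ip uv=\sum_a\eta_a(u,v)_a ,
\]
and let $\Pi(u)$ be the product of $1-u(x,a)$ over all marks $(x,a)$, counted with multiplicity. The generating function of the Poisson law gives
\begin{equation}\label{eq:mom}
\E\,\Pi(u)=e^{-|u|},\qquad \E\,\Pi(u)\Pi(v)=e^{-|u|-|v|+\ip uv}.
\end{equation}

We will expose the marks in two rounds, a standard device in probabilistic combinatorics. Given $\kappa\in(0,1]$, call each mark {\em hidden} with probability $\kappa$, independently, and {\em visible} otherwise. Let $\Pi'(u)$ be the expectation of $\Pi(u)$ given the visible marks. It equals $e^{-\kappa|u|}$ times the product of $1-u(x,a)$ over the visible marks. Hence
\begin{equation}\label{eq:mom2}
\E\,\Pi'(u)\Pi'(v)=\E\,\Pi'(u)\Pi(v)=e^{-|u|-|v|+(1-\kappa)\ip uv}.
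\end{equation}
We write $\rho=e^{-\kappa L}$.

\subsection{Profiles and seed sensitivity}

\begin{definition}
A {\em profile} of span $s\le n$ is a shape $f$ supported on the sites $[1..s]$, non-decreasing in $a$, with $\sum_xf(x,a)=\bar w_a$ for all $a$. The {\em density} of the letter $b_a$ is $f(x,a)-f(x,a-1)$, where $f(x,0)=0$. The {\em windows} of $f$ are its translates by $t=0,\dots,n-s$. The windows of a family are those of its members, listed with repetition.
\end{definition}

We identify a seed $\pi$ with the profile that equals $1$ at $(x,a)$ if $\pi_x\in\{b_1,\dots,b_a\}$, and $0$ otherwise. For a window $u$ of a seed, $\Pi(u)$ is the indicator of a hit. Every window satisfies $|u|=L$, and a family has at most $Kn$ windows.

The upper estimate in the next lemma is a conditional version of a covariance bound for associated variables (see \cite{BoK00}). Its error term is a sum over overlaps, of the kind minimized in \cite{II07,Hahn16}.

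\begin{lemma}\label{lem:sandwich}
Let $F$ be a family of seeds with windows $u_1,\dots,u_N$, and let $Z'=\sum_i\Pi'(u_i)$. Then
\[
\E e^{-Z'}-\frac{\mu\rho}{1-\rho}\ \le\ 1-\Sens(F)\ \le\ \E e^{-Z'}+e^{-2L}\sum_{i<j}\Big(e^{\ip{u_i}{u_j}}-e^{(1-\kappa)\ip{u_i}{u_j}}\Big).
\]
\end{lemma}
\begin{proof}
Condition on the visible marks. The indicators $X_i=\Pi(u_i)$ are non-increasing functions of the numbers of hidden marks, and their means $\Pi'(u_i)$ are at most $\rho$. By Harris' inequality \cite{Harris60}, two monotone functions of independent variables, both increasing or both decreasing, have non-negative covariance. So the conditional probability of no hit is at least
\[
\prod_i(1-\Pi'(u_i))\ \ge\ e^{-Z'/(1-\rho)}\ \ge\ e^{-Z'}-\frac{\rho Z'}{1-\rho}.
\]
As $\E Z'\le\mu$, the first inequality follows.

Still conditionally, let $S_j=X_1+\dots+X_j$, and let $I_j$ be the indicator of $S_j=0$. The function $S_j+I_j=\max(S_j,1)$ is also non-increasing, so $\Cov(S_j+I_j,X_{j+1})\ge0$. This gives
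\[
\E I_{j+1}\le \E I_j\cdot\E(1-X_{j+1})+\Cov(S_j,X_{j+1}).
\]
By induction, the conditional probability of no hit is at most $e^{-Z'}+\sum_{i<j}\Cov(X_i,X_j)$. Averaging with (\ref{eq:mom}) and (\ref{eq:mom2}) gives the second inequality.
\end{proof}

The reason for hiding some marks is that $Z'$, unlike the number of hits, can be approximated in mean square from pairwise overlaps alone.

\begin{lemma}\label{lem:compare}
Let $u_i,v_i$ $(1\le i\le N\le Kn)$ be shapes with $|u_i|=|v_i|=L$. Suppose that $\ip{v_i}{v_j}\le M$ and $|\ip{u_i}{v_j}-\ip{v_i}{v_j}|\le\xi$ for all $i,j$, and that $|\ip{u_i}{u_j}-\ip{v_i}{v_j}|\le\xi$ for $i\ne j$. Then
\[
\E\Big(\sum_i\Pi'(u_i)-\sum_i\Pi(v_i)\Big)^2\le\mu\rho+3\mu^2e^{M+\xi}(\xi+\kappa M).
\]
\end{lemma}
\begin{proof}
By (\ref{eq:mom}) and (\ref{eq:mom2}), the left side is
\[
e^{-2L}\sum_{i,j}\Big(e^{(1-\kappa)\ip{u_i}{u_j}}-2e^{(1-\kappa)\ip{u_i}{v_j}}+e^{\ip{v_i}{v_j}}\Big).
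\]
Since $\ip{u_i}{u_i}\le L$, the terms $e^{(1-\kappa)\ip{u_i}{u_i}}$ contribute at most $Ne^{-L}\rho\le\mu\rho$. Every other exponent is at most $M+\xi$ and lies within $\xi+\kappa M$ of $\ip{v_i}{v_j}$. The bound follows from the mean value theorem and $Ne^{-L}\le\mu$.
\end{proof}

\subsection{From profiles to seeds}

To {\em round} a family of profiles, treat each profile $f$ and each position $x$ independently. Choose the letter $b_a$ with probability equal to its density at $x$, and the joker with the remaining probability. Then change as few letters as possible to give each seed the required composition.

\begin{lemma}\label{lem:round}
Let $w\ge\ln^4n$. Let $v_i$ be the windows of a family of profiles, and $u_i$ the corresponding windows after rounding. There is a number $\zeta=O(\sqrt{w\ln n})$ such that, with probability $1-o(1)$, for all $a$,
\[
|(u_i,v_j)_a-(v_i,v_j)_a|\le\zeta\quad\text{for all }i,j,\qquad
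|(u_i,u_j)_a-(v_i,v_j)_a|\le\zeta\quad\text{for }i\ne j .
\]
If $L=O(\ln n)$, then $h_1\zeta=o(1)$.
\end{lemma}
\begin{proof}
Before the composition is corrected, each of $(u_i,v_j)_a$ and $(u_i,u_j)_a$, the latter for $i\neq j$, is a sum of variables in $[0,1]$ with total mean $(v_i,v_j)_a\le w$. These variables are independent, unless $u_i$ and $u_j$ are windows of one seed at a distance $d>0$. In that case, the parity of $\lfloor x/d\rfloor$ splits the sites $x$ into two classes, each with independent terms.

By Bernstein's inequality, each sum deviates from its mean by $O(\sqrt{w\ln n})$ with probability at least $1-n^{-4}$. The same holds for the number of letters $b_a$ in each seed. There are $n^{2+o(1)}$ such quantities, so all the estimates hold together with probability $1-o(1)$. The correction then changes $O(\sqrt{w\ln n})$ letters per seed, which preserves the estimates. Finally, (\ref{eq:par}) gives $h_1\zeta=O(L\sqrt{\ln n/w})$.
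\end{proof}

\section{Seed design}

\subsection{Definition of the algorithm}

The algorithm builds a list of candidate families. The list contains one arbitrary family and all those of the following four kinds that fit into length $n$.

\begin{itemize}
\item {\em Golomb family.} Take a prime $P\in[Kw,2Kw]$. The numbers $1+2Pi+(i^2\bmod P)$, $0\le i<Kw$, have distinct pairwise differences \cite{ET41}. Split them into $K$ sets of size $w$. Each set gives the non-joker positions of a seed of span $2P^2$, with the letters assigned arbitrarily.

\item {\em Flat families.} For each power of two $m\le\min(n/2,n-w)$, round $K$ copies of the profile $f(x,a)=\bar w_a/s$ of span $s=n-m+1$.

\item {\em Step families.} Let $R\ge2$ and $B=\lfloor n/R\rfloor$, with $B\ge w$. An {\em $R$-step profile} consists of consecutive blocks of $B$ sites. On each block, the density of each letter $b_a$ is constant and sums to an integer multiple of $w_a/R^2$. There are at most $2R$ blocks, hence at most $P_R=2R(R^2+1)^{2Rr}$ such profiles. For each $R$ with $(K+1)^{P_R}\le n$, round every multiset of $K$ such profiles.

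\item {\em Periodic families} (for $r=1$). For $1\le k\le\log_2n$, let $q$ be the least prime with $q\ge(k+1)n/(kD)$, and put
\[
T=\frac{q^{k+1}-1}{q-1},\qquad m=D-\Big\lceil\frac{n+T}{q}\Big\rceil .
\]
Suppose that $T\le n$ and $m\ge1$. Let $\alpha$ generate the multiplicative group of $\mathbb F_{q^{k+1}}$, and let $H$ be the kernel of the trace to $\mathbb F_q$. For $i\in[0..K-1]$, seed $i$ has span $n-m+1$ and a joker at each $x$ with $\alpha^{x-im}\in H$. This pattern has period $T$ and density less than $1/q$. So there are at most $(n+T)/q\le D-m$ jokers and at least $w$ other positions. Turn the surplus positions into jokers.
\end{itemize}

The list has $O(n\log n)$ members and does not depend on the probabilities $p_a$. The algorithm estimates the sensitivity of each member by sampling, as in \cite{LMZ06}. It uses $n$ random alignments and returns the member with the best estimate. All of this takes time polynomial in $n$, $K$ and the bit length of the $p_a$.

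\begin{theorem}\label{thm:main}
Along any sequence of admissible instances with $n\to\infty$ and $K=n^{o(1)}$, the algorithm returns, with probability $1-o(1)$, a family of sensitivity at least $\OPT-o(1)$.

Consequently, for every $\varepsilon>0$ there are a constant $c>0$ and a polynomial-time algorithm with the following guarantee. On every admissible instance with $K\le n^c$, it returns with probability at least $1-\varepsilon$ a family of sensitivity at least $\OPT-\varepsilon$. The degree of the polynomial does not depend on $\varepsilon$.
\end{theorem}

Each of the next four subsections gives a range of parameters in which one kind of candidate is asymptotically optimal. Section~\ref{sec:proof} combines them.

\subsection{Golomb families}

\begin{lemma}\label{lem:golomb}
Let $\mu$ be bounded away from $0$, and let $w<\ln^4n$. Then both $\OPT$ and the sensitivity of the Golomb family equal $1-e^{-\mu}+o(1)$.
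\end{lemma}
\begin{proof}
The span is $n^{o(1)}$, so the expected number of hits is $(1-o(1))\mu$. Two windows share at most one non-joker site, and each window shares a site with at most $Kw^2$ others. If $u$ and $u'$ share a site at which $u$ has the letter $b_j$, then $\ip u{u'}\le h_j$. Since $w\ge2$, we have $L\ge h_j+h_r\ge(1+1/C)h_j$. The covariances between distinct windows therefore sum to at most
\[
Kn\cdot Kw^2\cdot e^{-2L}e^{CL/(C+1)}\le\mu^2n^{-1/(C+1)+o(1)}=o(\mu^2).
\]
If $\mu\to\infty$, Chebyshev's inequality shows that the sensitivity tends to $1$. If $\mu$ is bounded, apply Lemma~\ref{lem:sandwich} with $\kappa=1$. Then $Z'$ is the expected number of hits, and $\rho=e^{-L}\to0$. The first inequality of that lemma gives $\OPT\le1-e^{-\mu}+o(1)$. The second shows that the Golomb family attains this bound.
\end{proof}

\subsection{Flat families}

Let $k_a$ be the number of marks of type $a$ in $[1..n]$, and put
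\[
\gamma_a=-\ln(1-\beta_a),\qquad Y=\sum_a\gamma_ak_a,\qquad \tau^2=\mathrm{Var}\,Y=n\sum_a\eta_a\gamma_a^2\ \ge\ \sigma^2 .
\]
Let $\Phi$ be the standard normal distribution function. Statements about rounded families hold with probability $1-o(1)$.

\begin{lemma}\label{lem:flat}
Let $\mu$ be bounded away from $0$, let $w\ge\ln^4n$, and let $D=n^{1-o(1)}$.
\begin{itemize}
\item[(i)] If $\sigma\to\infty$, then both $\OPT$ and the sensitivity of the best flat family equal $\Phi\big((\ln(Kn)-\E Y)/\tau\big)+o(1)$.
\item[(ii)] If $\sigma$ is bounded and $\mu\to\infty$, then some flat family has sensitivity $1-o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Given the counts $k_a$, the marks are independent and uniform in $[1..n]$. Any window of any seed then hits with probability $\prod_a(1-\beta_a)^{k_a}=e^{-Y}$. Hence
\begin{equation}\label{eq:up}
\OPT\le\E\min(1,Kne^{-Y}).
\end{equation}

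Consider the flat family $F$ with parameter $m$. It has $Km$ windows and span $s\ge n/2$. By Lemma~\ref{lem:round}, distinct windows satisfy
\[
(u,u')_a/n\le\frac{\bar w_a^2}{sn}+\frac\zeta n\le\beta_a^2+\frac{2\beta_a^2m+\zeta}n .
\]
The conditional probability that both hit is therefore
\[
\prod_a\big(1-2\beta_a+(u,u')_a/n\big)^{k_a}\le e^{-2Y+Q},\qquad\text{where }Q=\sum_ak_a\frac{2\beta_a^2m+\zeta}{n(1-\beta)^2}.
\]
By Chebyshev's inequality, the conditional probability of no hit is at most $e^Y/(Km)+e^Q-1$.

We have $\E Q=(2\sigma^2m/n+h_1\zeta)/(1-\beta)^2$. Here $h_1\zeta/(1-\beta)^2\to0$. For $\beta\le1/2$ this is Lemma~\ref{lem:round}. For $\beta>1/2$ it holds because $h_1\zeta\le n^{-1/2+o(1)}$ and $1-\beta=n^{-o(1)}$. Thus
\begin{equation}\label{eq:low}
\Sens(F)\ge1-\E\min\big(1,e^Y/(Km)\big)-o(1)\qquad\text{whenever }\sigma^2m=o\big(n(1-\beta)^2\big).
\end{equation}

(i) Take $m$ of order $n(1-\beta)^2/\sigma^3$. This is an allowed value, since $\sigma\to\infty$ and $\sigma^2\le L=O(\ln n)$. The largest coefficient $\gamma_r$ of $Y$ is $o(\tau)$. Indeed, for $r=1$ we have $\tau/\gamma_1=\sqrt{n\eta_1}\ge\sigma$, and for $r\ge2$ we have $\gamma_r\le\ln2$. So all cumulants of $Y/\tau$ of order at least three tend to $0$, and $(Y-\E Y)/\tau$ is asymptotically standard normal. Moreover,
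\[
\ln(n/m)=2\gamma_r+3\ln\sigma+O(1)=o(\tau),\qquad \tau\to\infty .
\]
The bounds (\ref{eq:up}) and (\ref{eq:low}) therefore both equal $\Pr(Y\le\ln(Kn))+o(1)$, as claimed.

(ii) If $\beta\le1/2$, then $\gamma_a\le\beta_a+\beta_a^2$, so $\E Y\le L+\sigma^2$ and $\tau\le2\sigma$. Take $m$ of order $n/\sqrt\mu$, which is allowed since $\mu\le Kn$. Then $e^Y/(Km)=e^{Y-L}n/(m\mu)\to0$ in probability.

If $\beta>1/2$, then $r=1$, the mean $\sigma^2/\beta^2$ of $k_1$ is bounded, and $\gamma_1=o(\ln n)$. Take $m$ of order $\sqrt n$. Again $e^Y/(Km)\to0$ in probability. In both cases (\ref{eq:low}) applies.
\end{proof}

\subsection{Step families}

When $\mu$ and $\sigma$ are both bounded, the local fluctuations of the mismatch rate matter, and so does the profile. For a family $G$ of profiles with windows $v_i$, define
\[
Z(G)=\sum_i\Pi(v_i),\qquad V(G)=1-\E e^{-Z(G)} .
\]
Let $V_R$ be the maximum of $V(G)$ over families of $K$ $R$-step profiles.

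\begin{lemma}\label{lem:step}
Let $\mu$ and $\sigma$ be bounded, let $\mu$ be bounded away from $0$, and let $w\ge\ln^4n$.
\begin{itemize}
\item[(i)] For fixed $R$, rounding a family $G$ of $R$-step profiles gives sensitivity at least $V(G)-o(1)$.
\item[(ii)] For every $\varepsilon>0$ there is a fixed $R$ such that $\OPT\le V_R+\varepsilon+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $L=\ln(Kn)+O(1)$, so $\beta\to0$ by (\ref{eq:par}). In particular, $w\le B$ for fixed $R$ and large $n$. Take $\kappa=L^{-1/2}$, so that both $\kappa$ and $\rho$ tend to $0$. We use that $e^{-z}$ is $1$-Lipschitz for $z\ge0$.

(i) An $R$-step profile is bounded by $w/B\le2R\beta$. So its windows satisfy $\ip{v_i}{v_j}\le M$, where $M=2R\beta L=O(1)$. By Lemma~\ref{lem:round}, the rounded windows satisfy the hypotheses of Lemma~\ref{lem:compare} with $\xi=h_1\zeta=o(1)$. Hence $\E e^{-Z'}=\E e^{-Z(G)}+o(1)$. The sum over pairs in Lemma~\ref{lem:sandwich} contributes at most $\mu^2e^{M+\xi}\kappa(M+\xi)=o(1)$. This proves (i).

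(ii) Fix $\delta\in(0,1/4)$ and an integer $R\ge1/\delta$. Put $\ell=\lceil\delta n\rceil$, so that $B\le\ell$. Let $F$ be an optimal family, with windows $u_i$. We first smooth its seeds, and then approximate the result by step profiles.

{\em Smoothing.} Move each visible mark to the right by an independent uniform amount in $[0..\ell-1]$. The numbers of marks with a given type, origin and displacement are independent Poisson variables. Group them by destination. This shows that the moved marks have the same law as the visible marks, and that, given the moved marks, the displacements are still independent and uniform.

Consequently, the expectation of $\Pi'(u_i)$ given the moved marks is $\Pi'(\tilde u_i)$ evaluated on the moved marks, where
\[
\tilde u(x,a)=\frac1\ell\sum_{j=0}^{\ell-1}u(x-j,a).
\]
Lemma~\ref{lem:sandwich} and Jensen's inequality now give
\begin{equation}\label{eq:jensen}
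\OPT\le1-\E\exp\Big(-\sum_i\Pi'(\tilde u_i)\Big)+o(1).
\end{equation}

{\em Approximation.} Let $f$ be a seed of $F$, of span $s$. If $s>n-2\ell$, discard its windows, of which there are at most $2\ell$.

Otherwise, cover the support $[1..s+\ell-1]$ of $\tilde f$ by as few blocks of $B$ sites as possible. Their total length $s^*$ is at most $s+2\ell\le n$. The density of $b_a$ in $\tilde f$ has sum $w_a$, maximum at most $w_a/\ell$, and total variation at most $2w_a/\ell$. Replace it by its average on each block. Then round the block sums up or down to multiples of $w_a/R^2$, preserving their total. The sum of the absolute changes is at most
\[
B\cdot\frac{2w_a}{\ell}+2R\cdot\frac{w_a}{R^2}\le\frac{4w_a}{\delta R},
\]
and the new density is at most $w_a/\ell+w_a/(R^2B)\le3w_a/(\delta n)$. We obtain an $R$-step profile $f^*$ of span $s^*$. Both $\tilde f$ and $f^*$ are bounded by $3\beta/\delta$, and
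\[
\sum_{x,a}\eta_a|\tilde f(x,a)-f^*(x,a)|\le\frac{4L}{\delta R}.
\]
Discard the windows of $f$ with shift $t>n-s^*$. Again there are at most $2\ell$ of them.

The discarded windows contribute at most $2\ell Ke^{-L}=(2\delta+o(1))\mu$ to the expectation of the sum in (\ref{eq:jensen}). The remaining shapes $\tilde u_i$ correspond to the windows of the profiles $f^*$. They satisfy the hypotheses of Lemma~\ref{lem:compare} with
\[
M=\frac{3\beta L}\delta\le\frac{3C\sigma^2}\delta,\qquad \xi=\frac{24\beta L}{\delta^2R}\le\frac{24C\sigma^2}{\delta^2R}.
\]
Complete the profiles $f^*$ arbitrarily to a family of size $K$, which can only increase $V$. We get
\[
\OPT\le V_R+2\delta\mu+\mu\sqrt{3\xi e^{M+\xi}}+o(1).
\]
Since $\mu$ and $\sigma$ are bounded, it suffices to choose $\delta$ small and then $R$ large.
\end{proof}

\subsection{Periodic families}

It remains to treat spaced seeds that fill almost the whole alignment. For $r=1$, put $\lambda=nh_1$ and, with $0^0=1$,
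\[
g_k=K\,\frac{k^k}{(k+1)^{k+1}}\,\frac{D^{k+1}}{n^k}\qquad(k\ge0).
\]

\begin{lemma}\label{lem:periodic}
Let $r=1$ and $D\le n^{1-c}$ for a constant $c>0$. Then both $\OPT$ and the sensitivity of the best candidate equal
\begin{equation}\label{eq:periodic}
\sum_{k\ge0}e^{-\lambda}\frac{\lambda^k}{k!}\min(1,g_k)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
The number of marks in $[1..n]$ is Poisson with mean $\lambda$. We condition on this number.

{\em Upper bound.} With $k$ marks, the hit probability of any family and the number $g_k$ are both at most $KD(D/n)^k$. This is $o(1)$ uniformly for $k\ge2/c$.

For smaller $k$, all marks lie in $[D..n-D+1]$ with probability $1-o(1)$. This interval is inside the span of every window, so a hit then requires all marks to fall on jokers. A seed with $j$ jokers has $D-j$ windows. The hit probability is thus at most $o(1)+K\max_j(D-j)(j/n)^k\le o(1)+g_k$.

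{\em Construction.} We may assume that each $g_k$ has a limit in $[0,\infty]$. Note that $g_0\ge1$ and $g_{k+1}/g_k\le D/n\to0$. Let $k$ be the largest index with a non-zero limit. Larger indices contribute $o(1)$ to (\ref{eq:periodic}). If $k=0$, any family attains the bound. Otherwise, it suffices to show that the periodic family with this $k$ hits with probability $\min(1,g_k)-o(1)$ given $k$ marks, and with probability $1-o(1)$ given fewer.

Since $g_k$ is bounded away from $0$, we have $D\to\infty$. By the prime number theorem, $q\sim(k+1)n/(kD)\to\infty$. So $T\sim q^k\sim KD/((k+1)g_k)$, which is $O(KD)=o(n)$. It follows that $m\sim D/(k+1)$ and $Km/T\sim g_k$. In particular, this family is in the list.

The elements $\alpha^y$, for $y$ modulo $T$, represent the points of the $k$-dimensional projective space over $\mathbb F_q$. The subspaces $\alpha^zH$, for $z$ modulo $T$, are its $T$ hyperplanes \cite{Singer38}. Seed $i$ hits at shift $t\in[0..m-1]$ whenever $\alpha^y\in\alpha^{im+t}H$ for every marked site $y$. The windows thus provide $\min(Km,T)$ distinct hyperplanes, and the family hits if one of them contains all the points $\alpha^y$. As $T=o(n)$, these points are within total variation distance $o(1)$ of independent uniform points.

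With probability $1-O(1/q)$, $k$ uniform points span a hyperplane, which is uniformly distributed by symmetry. It is one of ours with probability $\min(1,Km/T)=\min(1,g_k)+o(1)$.

For $k-1$ points, the expected number of our hyperplanes that contain them is $(1+o(1))\min(Km,T)q^{1-k}$, which tends to infinity. The events for two distinct hyperplanes have non-positive covariance, because
\[
\frac{q^{k-1}-1}{q^{k+1}-1}\le\Big(\frac{q^k-1}{q^{k+1}-1}\Big)^2 .
\]
By Chebyshev's inequality, one of the events occurs with probability $1-o(1)$. Removing further marks cannot destroy a hit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Hoeffding's inequality, all the estimated sensitivities are within $n^{-1/4}$ of their true values with probability $1-o(1)$. So it suffices to show that the list contains a family of sensitivity $\OPT-o(1)$ with probability $1-o(1)$. For this, it is enough that every sequence of instances has a subsequence on which the assertion holds.

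If $\mu\to0$, then $\OPT\to0$ and any family will do. Otherwise, there is a subsequence on which $\mu$ is bounded away from $0$ and one line of Table~\ref{tab:cases} applies. The indicated lemma gives the assertion. In the last line, we use that each fixed $R$ is considered for large $n$, because $(K+1)^{P_R}=n^{o(1)}$.

\begin{table}[htb]\centering
\begin{tabular}{l|l|c}
Parameters & Candidate & Lemma\\ \hline\hline
$w<\ln^4n$ & Golomb & \ref{lem:golomb}\\
$D\le n^{1-c}$ for some $c>0$ (which forces $r=1$) & periodic & \ref{lem:periodic}\\
$w\ge\ln^4n$, $D=n^{1-o(1)}$, $\sigma\to\infty$ & flat & \ref{lem:flat}(i)\\
$w\ge\ln^4n$, $D=n^{1-o(1)}$, $\sigma$ bounded, $\mu\to\infty$ & flat & \ref{lem:flat}(ii)\\
$w\ge\ln^4n$, $\sigma$ and $\mu$ bounded & step & \ref{lem:step}
\end{tabular}
\caption{\it Ranges of parameters and asymptotically optimal candidates}\label{tab:cases}
\end{table}

For the second statement, fix $\varepsilon$. There is an integer $j$ such that the algorithm meets the guarantee whenever $n\ge j$ and $K\le n^{1/j}$. Otherwise, one counterexample for each $j$ would form a sequence contradicting the first statement. Take $c=1/j$, and solve the instances with $n<j$ by exhaustive search. \qed

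\medskip
In \cite{KNR06}, subset seed letters carry weights and seeds of equal total weight are compared. For one seed, Theorem~\ref{thm:main} covers this formulation too. Run the algorithm on each of the at most $(n+1)^r$ admissible compositions of that weight, and keep the best estimate.

\section{Optimal sensitivity of spaced seeds}

In this section $r=1$, and we write $p$, $h$ and $\gamma$ for $p_1$, $h_1$ and $\gamma_1$.

\subsection{Value of the optimum}

Let $W$ be a standard Brownian motion. Let $\varphi$ be a square-integrable probability density on $[0,s]$, where $0<s\le1$, and put $\varphi_t(x)=\varphi(x-t)$. Define
\[
\X_\varphi(t)=\exp\Big(\sigma\!\int\varphi_t\,dW-\frac{\sigma^2}2\int\varphi^2\Big),\qquad
\Lambda(\varphi)=\mu\int_0^{1-s}\X_\varphi(t)\,dt ,
\]
\[
\Psi_K(\mu,\sigma)=\sup\Big\{1-\E\exp\Big(-\frac1K\sum_{i=1}^K\Lambda(\varphi^{(i)})\Big)\Big\}.
\]
The supremum is over all choices of $K$ densities $\varphi^{(i)}$ and their spans. Here $\varphi$ describes the density of must-match positions, $W$ describes the fluctuations of the mismatch rate, and $\X_\varphi$ is the resulting relative intensity of hits. Letting the spans tend to $0$ shows that $\Psi_K(\mu,0)=1-e^{-\mu}$.

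\begin{theorem}\label{thm:limit}
If $\mu\to0$, then $\OPT\to0$. If $\mu$ is bounded away from $0$, the following hold.
\begin{itemize}
\item[(a)] If $D\le n^{1-c}$ for a constant $c>0$, then $\OPT$ is given by (\ref{eq:periodic}).
\item[(b)] If $D=n^{1-o(1)}$ and $\sigma\to\infty$, then $\OPT=\Phi\big((\ln(Kn)-\lambda\gamma)/(\gamma\sqrt\lambda)\big)+o(1)$.
\item[(c)] If $D=n^{1-o(1)}$, $\sigma$ is bounded and $\mu\to\infty$, then $\OPT\to1$.
\item[(d)] If $K$ is fixed, $\mu\to\mu_0<\infty$ and $\sigma\to\sigma_0<\infty$, then $\OPT\to\Psi_K(\mu_0,\sigma_0)$.
\end{itemize}
For fixed $K$, every sequence of instances has a subsequence covered by one of these cases.
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:periodic}. If $w<\ln^4n$, then $\sigma\to0$ by (\ref{eq:par}), and Lemma~\ref{lem:golomb} gives (c) and (d). If $w\ge\ln^4n$, parts (b) and (c) are Lemma~\ref{lem:flat}, and (d) is proved in Appendix~\ref{app:limit}.
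\end{proof}

\subsection{Shape of optimal seeds}

The optimization over profiles in case (d) cannot be reduced to a choice of span.

\begin{lemma}\label{lem:ends}
Let $\mu,\sigma>0$. For every $s\in(0,1)$, the uniform density on $[0,s]$ is strictly improved by moving some mass towards an end. Moreover, $\Psi_1(\mu,\sigma)$ is strictly larger than the supremum over all uniform densities.
\end{lemma}

The proof is given in Appendix~\ref{app:ends}. The lemma is consistent with the runs of must-match symbols at both ends of the best Bernoulli seeds reported in \cite{KNR06}.

\subsection{Comparison with the contiguous seed}

The first hit of the contiguous seed is at shift $0$ or follows a mismatch. Its sensitivity is therefore at most $p^w(1+n(1-p))\le\mu(1/n+h)$. In case (d) with $\sigma_0>0$, we have $h\to0$. The sensitivity of the contiguous seed then tends to $0$, while the optimum has a positive limit.

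For fixed $w$ and $p$, all sensitivities tend to $1$, and seeds are compared by the decay of their miss probabilities. No seed has a worse decay rate than the contiguous one \cite{KLMT04,BKS05}. Li, Ma and Zhang \cite{LMZ06} proved strict improvement for seeds that are not equally spaced, provided the span is bounded by an exponential function of the weight. This proviso can be dropped.

\begin{theorem}\label{thm:contig}
Fix $p\in(0,1)$ and a spaced seed whose must-match positions do not form an arithmetic progression. The ratio of its miss probability to that of the contiguous seed of the same weight tends to $0$ exponentially fast in $n$.
\end{theorem}

The proof is given in Appendix~\ref{app:contig}.

\section{Discussion}

We have shown that seed design in the Bernoulli model can be solved in polynomial time to any fixed additive accuracy. A short list of candidates, independent of the match probability, contains a nearly optimal family. The same analysis gives the optimum for spaced seeds and identifies where periodic, uniformly random and non-uniformly random seeds attain it.

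The results are asymptotic. We have not made the error terms explicit, and the length beyond which the list is guaranteed to suffice may be very large. In particular, we do not certify a seed for $n=64$. The error is also additive, so Theorem~\ref{thm:main} gives no relative guarantee when the sensitivity or the miss probability is tiny.

It remains open whether the running time can be made polynomial in $1/\varepsilon$, and which densities attain $\Psi_K$. Other natural extensions are non-nested seed alphabets and the probability transducers of \cite{KNR06}, where periodic structure in the model can favor periodic seeds.

\appendix

\section{Proof of Theorem~\ref{thm:limit}(d)}\label{app:limit}

We may assume $w\ge\ln^4n$. Define $\X$ and $\Lambda$ with the parameters $\mu_0,\sigma_0$. We have
\begin{equation}\label{eq:gauss}
\E\,\X_\varphi(t)\X_\psi(t')=\exp\Big(\sigma_0^2\int\varphi_t\psi_{t'}\Big).
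\end{equation}
So $\X_\varphi(t)$ is continuous in mean square as a function of $t$ and of $\varphi\in L^2$. The expression maximized in $\Psi_K$ is therefore continuous in the densities and their spans.

For fixed $R$ and large $n$, the $R$-step profiles correspond to the densities that are constant on consecutive intervals of length $1/R$, with masses that are multiples of $1/R^2$. Let $\Psi^{(R)}$ be the maximum restricted to these densities. Block averaging and rounding approximate any density in $L^2$, so $\Psi^{(R)}\to\Psi_K$ as $R\to\infty$. Also $\Psi^{(R)}\le\Psi_K$. By Lemma~\ref{lem:step}, it suffices to prove that $V_R\to\Psi^{(R)}$ for each fixed $R$.

Fix one of the finitely many choices of $K$ such densities, and let $G$ be the corresponding family of profiles. Let $v$ and $v'$ be windows of the profiles for $\varphi$ and $\psi$, at shifts $\lfloor tn\rfloor$ and $\lfloor t'n\rfloor$. Then, uniformly in $t$ and $t'$,
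\[
\max v=O(\beta)=o(1),\qquad \ip v{v'}\to\sigma_0^2\int\varphi_t\psi_{t'} .
\]
The variable $L+\ln\Pi(v)$ is $L$ plus a linear combination of independent Poisson variables, with coefficients $\ln(1-v(x))=o(1)$. Its mean is
\[
h\sum_x\big(v(x)+\ln(1-v(x))\big)=-\tfrac12\ip vv+o(1),
\]
and its covariance with $\ln\Pi(v')$ is $\ip v{v'}+o(1)$. All joint cumulants of higher order tend to $0$. Hence any fixed number of variables $e^L\Pi(v)$ converge jointly in law to the corresponding $\X_\varphi(t)$.

Now $Z(G)=\frac{\mu}{Kn}\sum_ve^L\Pi(v)$. Group the shifts into intervals of length $\delta n$, and replace each term by the first term of its group. By (\ref{eq:mom}) and the uniform convergence of $\ip v{v'}$, the mean-square error tends to $0$ when $n\to\infty$ and then $\delta\to0$. By (\ref{eq:gauss}), the integrals $\Lambda(\varphi^{(i)})$ are approximated in the same way by their Riemann sums. So $Z(G)$ converges in law to $\frac1K\sum_i\Lambda(\varphi^{(i)})$, and $V(G)$ converges to the corresponding value. \qed

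\section{Proof of Lemma~\ref{lem:ends}}\label{app:ends}

Put $J(\varphi)=1-\E e^{-\Lambda(\varphi)}$. Let $\varphi$ be uniform on $[0,s]$, and write $\X=\X_\varphi$ and $\Lambda=\Lambda(\varphi)$. Let $\psi$ be a bounded function on $[0,s]$ with integral $0$. All variables below have moments of every order, so we may differentiate under the expectation. The derivative of $J$ at $\varphi$ in the direction $\psi$ is
\[
\mu\int_0^{1-s}\E\Big[e^{-\Lambda}\X(t)\Big(\sigma\!\int\psi_t\,dW-\sigma^2\!\int\varphi\psi\Big)\Big]dt .
\]
By Gaussian integration by parts, this equals
\[
-\mu^2\sigma^2\iint\E\big[e^{-\Lambda}\X(t)\X(t')\big]\Big(\int\psi_t\varphi_{t'}\Big)dt\,dt'
=-\frac{\mu^2\sigma^2}s\int_0^s\psi(y)\chi(y)\,dy ,
\]
where
\[
\chi(y)=\int_{-y}^{s-y}\nu(x)\,dx,\qquad \nu(x)=\int\E\big[e^{-\Lambda}\X(t)\X(t+x)\big]dt .
\]
The last integral is over those $t$ for which both $t$ and $t+x$ lie in $[0,1-s]$.

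The function $\nu$ is continuous. The inequality $2\X(t)\X(t+s)\le\X(t)^2+\X(t+s)^2$ gives $\nu(s)<\nu(0)$, strictly because the range of integration for $\nu(s)$ is shorter. Thus $\chi'(0)=\nu(0)-\nu(s)>0$, and $\chi$ increases strictly on some interval $[0,2y_0]\subset[0,s]$. Take $\psi=1$ on $[0,y_0]$, $\psi=-1$ on $(y_0,2y_0]$, and $\psi=0$ elsewhere. The derivative is then positive, which proves the first claim.

For the second claim, it suffices to show that a best uniform density exists. Its value is continuous in $s\in(0,1]$, positive for $s<1$, and zero at $s=1$. As $s\to0$, the H\"older continuity of $W$ gives $\sup_t|\int\varphi_t\,dW|=O(s^{-2/3})$ almost surely, whereas $\int\varphi^2=1/s$. So $\Lambda\to0$ almost surely and $J\to0$. The supremum is therefore attained at some $s\in(0,1)$. \qed

\section{Proof of Theorem~\ref{thm:contig}}\label{app:contig}

We refine the first-mismatch induction of \cite{KLMT04}. Let the must-match positions be $A=\{0=a_1<\dots<a_w=s\}$. For a finite set $S$ of shifts, let $\mathit{miss}(S)$ be the probability of no hit at any shift of $S$. For $t=\min S$, put $S_j=S\setminus\{t+a_j-a_i: i\le j\}$. Then
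\begin{equation}\label{eq:rec}
\mathit{miss}(S)\le\sum_{j=1}^wp^{j-1}(1-p)\,\mathit{miss}(S_j).
\end{equation}
Indeed, suppose the first mismatch of the window at $t$ is at $t+a_j$. No window of $S_j$ uses this site, and the preceding matches can only make a miss less likely.

Define $\theta\in(0,1)$ by $\sum_jp^{j-1}(1-p)\theta^{-j}=1$. For the contiguous seed and an interval $S$, (\ref{eq:rec}) is an equality. By induction, its miss probability on $N$ consecutive shifts is at least $\theta^{N+w}$.

For our seed, start from $S=[0..N-1]$. Repeatedly replace $S$ by $S_j$, choosing $j$ with probability $p^{j-1}(1-p)\theta^{-j}$, until $S$ is empty. Call $j-|S\setminus S_j|\ge0$ the {\em deficit} of a step, and let $\Delta$ be the total deficit. By (\ref{eq:rec}) and induction,
\[
\mathit{miss}([0..N-1])\le\theta^N\,\E\,\theta^\Delta .
\]

A finite set that contains $0$ and is closed under positive differences is an arithmetic progression. So there are $i_0<j_0$ such that $d=a_{j_0}-a_{i_0}\notin A$. At any time, all removed shifts are at most $\min S+s$. From any state with $|S|\ge3s+3$, consider the following choices.
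\begin{enumerate}
\item At most $s+1$ steps with $j=1$ turn $S$ into an interval. Let $t$ be its minimum.
\item One step with $j=w$ removes the set $t+s-A$, which contains $t+s$ but not $t+s-d$.
\item At most $s$ steps with $j=1$ make $t+s-d$ the minimum.
\item One step with $j=j_0$ has positive deficit, because $(t+s-d)+a_{j_0}-a_{i_0}=t+s$ is already removed.
\end{enumerate}
So each block of $2s+3$ steps that starts in such a state has positive deficit with conditional probability at least some constant $c>0$. A step removes at most $w$ shifts, so the first $\Omega(N)$ blocks all start in such states. Hence $\E\,\theta^\Delta\le(1-c(1-\theta))^{\Omega(N)}$. Both seeds have $n-O(1)$ shifts, and the theorem follows. \qed

\end{document}
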